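# Nonlinear well-posedness of the Einstein-Maxwell system with absorbing boundary conditions of arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

**Simulations of electromagnetic fields in strong gravity need outer boundary conditions that absorb constraint violations and control the incoming radiation. In generalized harmonic gauge, stability results for such conditions have been restricted to linear problems with frozen coefficients. We prove that the full nonlinear Einstein-Maxwell system, with constraint damping and divergence cleaning, is well-posed with these conditions, locally in time. The conditions on the gauge, on the two sets of constraints and on the Newman-Penrose scalars $\Psi_0$ and $\phi_0$ may be of arbitrary and independent differential orders. The data need not be small, and the estimates control the solution in the interior and on the boundary without loss of derivatives. The result covers the conditions of Expósito Patiño, Rüter and Hilditch, as well as conditions that absorb any prescribed finite range of multipoles exactly in flat space. In vacuum it establishes the nonlinear well-posedness that Ruiz, Rinne and Sarbach expected for the Buchman-Sarbach hierarchy.**

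## 1 Introduction

This paper concerns the Einstein-Maxwell system on a bounded domain, the setting of most simulations of charged black holes and of collapsing electromagnetic waves. The artificial boundary should let both radiation and constraint violations escape. The conditions that achieve this contain derivatives of the evolved fields, so the standard theory of maximally dissipative conditions does not apply to them directly. Well-posedness of the initial boundary value problem (IBVP) then needs a separate proof.

Friedrich and Nagy [1] solved the nonlinear vacuum IBVP in a tetrad formulation. In generalized harmonic gauge (GHG), nonlinear well-posedness is known for conditions of *first* order in the metric [2–4]. These set the constraints to zero at the boundary, which reflects violations, and they cannot prescribe $\Psi_0$. Codes therefore use second order conditions [5, 6], or the higher order hierarchy of Buchman and Sarbach [7, 8]. Rinne [9] showed boundary stability at second order. Ruiz, Rinne and Sarbach [10] proved well-posedness at every order with frozen coefficients, and left the nonlinear statement as an expectation, as does [11] for other gauges. For the Maxwell equations with divergence cleaning, Expósito Patiño, Rüter and Hilditch [12] showed boundary stability of one set of conditions on a frozen metric. Work on geometric boundary data [13–15] treats different conditions, which are not designed to absorb radiation.

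Here we remove the frozen coefficient approximation, couple the two systems and allow all orders at once. To our knowledge the result is new even in vacuum. The proof uses only energy estimates. It takes the tilted energy and the use of triangular boundary couplings from [2–4], and the triangular form of the gravitational conditions from [10]. Energy methods for high order conditions on the scalar wave equation with constant coefficients appear in [16, 17]. We add a triangular form for the extended Maxwell system, a reduction of triangular conditions of mixed orders to Dirichlet and Sommerfeld problems on a curved background, and an iteration that closes for the coupled equations.

Section 2 sets up the problem and states the result. Section 3 treats linear systems with variable coefficients, and section 4 the nonlinear problem. Applications follow in section 5 and conclusions in section 6. Units are geometric and Gaussian.

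## 2 Continuum analysis

We first give the equations, their characteristic variables and the boundary conditions. We then state the result and put the problem into the form used in the proof.

### 2.1 Einstein-Maxwell system and constraint damping

Let $\Sigma\subset\mathbb R^3$ be a compact domain with smooth boundary. We work on $[0,T]\times\Sigma$, with boundary $\mathcal T=[0,T]\times\partial\Sigma$, and represent tensors by their Cartesian components. The symbols $\alpha,\beta^i,\gamma_{ij},D_i,K,n^\mu$ have their usual 3+1 meaning, and $s^i$ is the outward unit normal of $\partial\Sigma$ within a slice. A Lorentzian metric is *admissible* if the slices are spacelike and $\mathcal T$ is timelike, that is, $|\beta^s|<\alpha$.

The gravitational equations are
$$
R_{\mu\nu}-\nabla_{(\mu}C_{\nu)}=8\pi T_{\mu\nu}+\Lambda_{\mu\nu}{}^{\lambda}C_\lambda,\qquad
C_\mu=H_\mu+g^{\lambda\rho}\big(\partial_\lambda g_{\rho\mu}-\tfrac12\partial_\mu g_{\lambda\rho}\big). \tag{1}
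$$
Here $T_{\mu\nu}$ is the Maxwell stress tensor. The gauge source $H_\mu(x,g)$ and the damping coefficients $\Lambda(x,g,\partial g)$ are arbitrary smooth functions, where $x$ denotes the spacetime point.

For the electromagnetic field we use the source-free equations of [12], with cleaning fields $Z_E,Z_B$ and a constant damping parameter $\kappa$. In terms of $F^i=E^i+iB^i$ and $Z=Z_E+iZ_B$ they read
$$
\begin{aligned}
(\partial_t-\mathcal L_\beta)F^i&=-\alpha D^iZ-i\epsilon^{ijk}\partial_j(\alpha F_k)+\alpha KF^i,\\
(\partial_t-\mathcal L_\beta)Z&=-\alpha\mathcal G-2\kappa\alpha Z,\qquad \mathcal G:=D_iF^i .
\end{aligned}\tag{2}
$$
The divergence of the first line is $(\partial_t-\mathcal L_\beta)\mathcal G=-D_i(\alpha D^iZ)+\alpha K\mathcal G$. Eliminating $\mathcal G$ with the second line gives
$$
\Box Z=2\kappa\nabla_\mu(n^\mu Z),\qquad \Box:=\nabla^\mu\nabla_\mu. \tag{3}
$$

We write $U=(F^i,Z)$ and $u=(g,U)$. To count derivatives we assign to $\partial_I g$ the *degree* $|I|-1$ and to $\partial_IU$ the degree $|I|$, where $I$ is a spacetime multi-index. The symbol $\mathcal R_p$ stands for a smooth function of $x$ and of the derivatives of degree at most $p$, defined whenever $g$ is admissible. Thus $\mathcal R_{-1}$ depends only on $(x,g)$, and (1) has the form
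$$
g^{\lambda\rho}\partial_\lambda\partial_\rho\, g_{\mu\nu}=\mathcal R_0. \tag{4}
$$

### 2.2 Characteristic analysis

Divided by $\alpha$, equations (2) become $W=0$, where
$$
W:=(n^\mu\partial_\mu+A^i\partial_i)U+\mathcal R_0,\qquad 
A^i\xi_i\,(F,Z)=(\xi Z+i\,\xi\times F,\ \xi\cdot F). \tag{5}
$$
The matrix $A^i\xi_i$ is Hermitian for the norm $\gamma_{ij}\bar F^iF^j+|Z|^2$, and its square is $|\xi|^2$. Since $g^{\mu\nu}=\gamma^{\mu\nu}-n^\mu n^\nu$, the equation
$$
(n^\mu\partial_\mu-A^i\partial_i)W=0\qquad\text{has the form}\qquad g^{\lambda\rho}\partial_\lambda\partial_\rho U=\mathcal R_1 . \tag{6}
$$
For a spatial vector $X$, let $X_\perp$ be its part orthogonal to $s$, and put $X_\pm=\frac12(X_\perp\pm i\,s\times X)$. The characteristic variables belonging to the eigenvalues $\pm1$ of $A^is_i$ are $Z\pm F^s$ and $F_\pm$. The incoming transverse field $F_-$ has real part $\frac12(E_\perp+s\times B)$ and is equivalent to $\phi_0$. We let $Q_1,\dots,Q_4$ be the complementary projectors that retain, in this order,
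$$
F_-,\qquad Z,\qquad F^s,\qquad F_+ .
$$

For the metric we use the null vectors $l=n+s$ and $k=n-s$, and an orthonormal dyad $e_A$ tangent to $\partial\Sigma$. For a symmetric tensor $h$, split $h_{AB}$ into its trace $\operatorname{tr}h$ and its trace-free (TF) part $\hat h_{AB}$. We let $P_1,\dots,P_5$ be the complementary projectors that retain
$$
(h_{ll},h_{lk},h_{lA}),\qquad \hat h_{AB},\qquad \operatorname{tr}h,\qquad h_{kA},\qquad h_{kk}.
$$
None of these projectors depends on the choice of dyad. Using the level sets of the Euclidean distance to $\partial\Sigma$, we extend them and $l$ to a collar of the boundary as smooth functions of $(x,g)$.

Frame contractions and projections are always taken *after* differentiation. For example, $\partial_l^m=l^{\mu_1}\cdots l^{\mu_m}\partial_{\mu_1}\cdots\partial_{\mu_m}$ and $\partial_kg_{ll}=k^\lambda l^\mu l^\nu\partial_\lambda g_{\mu\nu}$. The same convention applies to $\nabla_l^m$.

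### 2.3 Outer boundary conditions

Choose any integers $m_G\ge1$ and $m_\Psi,m_C,m_\phi,m_Z\ge0$. With $\hat=$ denoting equality on $\mathcal T$, we impose
$$
P_1\Big[\partial_l^{m_G}g-\mathcal R_{m_G-2}-\int_0^t\mathcal R_{m_G-1}\,dt'-d_G\Big]\mathrel{\hat=}0, \tag{7a}
$$
$$
\big[\nabla_l^{m_\Psi}R_{lAlB}-(\mathcal R_{m_\Psi}+d_\Psi)_{AB}\big]^{\rm TF}\mathrel{\hat=}0, \tag{7b}
$$
$$
\nabla_l^{m_C}C_\mu+\sum_{|I|<m_C}a_\mu^{I\nu}\partial_IC_\nu\mathrel{\hat=}(d_C)_\mu, \tag{7c}
$$
$$
Q_1\big[\partial_l^{m_\phi}U-\mathcal R_{m_\phi-1}-d_\phi\big]\mathrel{\hat=}0, \tag{7d}
$$
$$
\partial_l^{m_Z}Z+\sum_{|I|<m_Z}b^I\partial_IZ\mathrel{\hat=}d_Z . \tag{7e}
$$
The $d$'s are given functions on $\mathcal T$. The functions $\mathcal R$ are arbitrary, as are the coefficients $a$ and $b$, which are of type $\mathcal R_{m_C-1}$ and $\mathcal R_{m_Z-1}$.

Condition (7a) fixes the gauge, and its integral term accommodates conditions that are imposed on a time derivative. The Ricci tensor drops out of $R^{\rm TF}_{lAlB}$, so (7b) is a condition on $\Psi_0$. Likewise (7d) is a condition on $\phi_0$. The other two control the constraints. The leading terms of (7a)–(7e) have degrees
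$$
\delta=m_G-1,\quad m_\Psi+1,\quad m_C,\quad m_\phi,\quad m_Z,
$$
and we call the largest of these $p_*$. Note that $p_*\ge1$.

### 2.4 Initial data and statement of the result

Initial data consist of $(g,\partial_tg,U)$ at $t=0$. Equations (1) and (2) then determine the whole Taylor series of $u$ in $t$. The data are *compatible* if this series satisfies (7) to all orders.

Let $Y$ range over $\partial_t$ and a finite set of time-independent vector fields that generate, over $C^\infty(\Sigma)$, all vector fields on $\Sigma$ tangent to $\partial\Sigma$. At a fixed time define
$$
\|w\|_p^2=\sum_{|I|\le p}\int_\Sigma|\partial_Iw|^2,\qquad 
|w|_p^2=\sum_{|I|\le p}\int_{\partial\Sigma}|\partial_Iw|^2,\qquad 
\langle w\rangle_p^2=\sum_{|I|\le p}\int_{\partial\Sigma}|Y^Iw|^2 ,
$$
and set
$$
\mathcal E_p[w](t)=\|w(t)\|_p^2+\int_0^t|w|_p^2\,dt' .
$$
An index in parentheses counts degrees, so that $\|u\|_{(p)}^2=\|g\|_{p+1}^2+\|U\|_p^2$ and $\mathcal E_{(p)}[u]=\mathcal E_{p+1}[g]+\mathcal E_p[U]$.

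**Main result.** *Fix any orders and lower order terms in (7), and take smooth compatible data with an admissible initial metric.*

1. *The problem (1), (2), (7) has a smooth admissible solution on $[0,T]\times\Sigma$ for some $T>0$. A lower bound for $T$ depends only on finitely many derivatives of the data and on the margin by which the initial metric is admissible.*

2. *Any two smooth admissible solutions on $[0,T]\times\Sigma$ satisfy, for every $p\ge p_*$,*
$$
\mathcal E_{(p)}[u-u'](t)\le C\Big(\|(u-u')(0)\|_{(p)}^2+\sum\int_0^t\langle d-d'\rangle_{p-\delta}^2\,dt'\Big), \tag{8}
$$
*where the sum runs over the five conditions. The constant depends on $p$, $T$, the margins of admissibility and finitely many derivatives of the two solutions and their data. In particular, the solution is unique.*

3. *Suppose that $Z$, $\mathcal G$, $C_\mu$ and the Hamiltonian and momentum constraints vanish initially, and that $d_C=d_Z=0$. Then $Z$ and $C_\mu$ vanish everywhere, and $u$ solves the Einstein-Maxwell equations. Every such initial data set is compatible for suitable Taylor series of $d_G,d_\Psi,d_\phi$ at $t=0$.*

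### 2.5 Triangular form

Let $P_1,\dots,P_J$ be complementary projectors. We call boundary operators *triangular* if they have the form
$$
B_jw=P_j\Big(\partial_l^{m_j}w+\sum_{i<j}\sum_{|I|=m_j}c^I_{ji}\,P_i\,\partial_Iw\Big),\qquad j=1,\dots,J. \tag{9}
$$
No restriction is placed on the orders $m_j\ge0$ or on the size of the matrices $c_{ji}^I$.

For the metric, insert $g^{\mu\nu}=-l^{(\mu}k^{\nu)}+\delta^{AB}e_A^\mu e_B^\nu$ into $C_\mu$, and use the principal part of the Riemann tensor. As in [10], this gives for every $m\ge0$
$$
\begin{aligned}
-2\nabla_l^mR_{lAlB}^{\rm TF}&=\partial_l^{m+2}\hat g_{AB}+\partial_l^m\big[\partial_A\partial_Bg_{ll}-2\partial_l\partial_{(A}g_{B)l}\big]^{\rm TF}+\mathcal R_m,\\
-2\nabla_l^mC_l&=\partial_l^{m+1}\operatorname{tr}g+\partial_l^m\big(\partial_kg_{ll}-2\partial^Ag_{lA}\big)+\mathcal R_{m-1},\\
-2\nabla_l^mC_A&=\partial_l^{m+1}g_{kA}+\partial_l^m\big(\partial_kg_{lA}-\partial_Ag_{lk}-2\partial^B\hat g_{AB}\big)+\mathcal R_{m-1},\\
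-2\nabla_l^mC_k&=\partial_l^{m+1}g_{kk}+\partial_l^m\big(\partial_k\operatorname{tr}g-2\partial^Ag_{kA}\big)+\mathcal R_{m-1}.
\end{aligned}
$$
In each line the second term contains only components that precede the one in the first term. Hence (7a)–(7c) are triangular with respect to $P_1,\dots,P_5$.

For the Maxwell field we work with the wave equation (6), choosing $\partial_tU(0)$ so that $W(0)=0$. This needs two more complex boundary conditions. We require the components of $W$ in the $+1$ eigenspace of $A^is_i$ to vanish on $\mathcal T$. By (5), these two conditions are
$$
\begin{aligned}
\partial_lF^s+\partial_lZ+2\partial_AF_-^A&\mathrel{\hat=}\mathcal R_0,\\
\partial_lF_++\big(e^A\partial_AZ+i\,e^A\times s\;\partial_AF^s\big)_+&\mathrel{\hat=}\mathcal R_0 .
\end{aligned}\tag{10}
$$
Together with (7d) and (7e), they are triangular with respect to $Q_1,\dots,Q_4$, with orders $(m_\phi,m_Z,1,1)$.

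We refer to (4), (6), (7), (10) as the *wave problem*. Every solution of the original problem solves it, and section 4.2 proves the converse. Writing $P_j$ for the projectors of either block, each of its boundary conditions reads
$$
B_j(g)\,u\mathrel{\hat=}P_j\Big[\mathcal R_{\delta_j-1}+\int_0^t\mathcal R_{\delta_j}\,dt'+\mathcal R_{-1}\,d_j\Big]. \tag{11}
$$
The left side has degree $\delta_j$, with $0\le\delta_j\le p_*$, and the coefficients of $B_j$ depend only on $(x,g)$.

## 3 Linear estimates

In this section the metric is a given smooth admissible one, and all coefficients are given smooth functions. Constants depend on the order $p$, an upper bound for $T$, the margin of admissibility and finitely many derivatives of the coefficients. We often use the trace inequality and integration in time,
$$
|w|_{p-1}\le C\|w\|_p,\qquad \|w(t)\|_{p-1}^2\le\|w(0)\|_{p-1}^2+C\int_0^t\|w\|_p^2 . \tag{12}
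$$
We cut off $l$ away from the boundary and write $l^m$ for the $m$-th power of the operator $l^\mu\partial_\mu$. It differs from $\partial_l^m$ by an operator of order $m-1$. A smooth function is called *flat* if it vanishes to infinite order at $t=0$.

We quote one existence result. For flat $f$ and $G$, the scalar equation $\Box w=f$ has a flat solution on $[0,T]\times\Sigma$ with $w\mathrel{\hat=}G$ [18, Theorem 24.1.1], and one with $lw\mathrel{\hat=}G$ [4, Theorem 2].

### 3.1 Dirichlet and Sommerfeld conditions

Our first aim is to show that every smooth scalar $w$ satisfies
$$
\mathcal E_p[w]\le C\Big(\mathcal A_p[w]+\int_0^t\langle l^mw\rangle_{p-m}^2\Big),\qquad
\mathcal A_p[w]:=\|w(0)\|_p^2+\int_0^t\big(\|\Box w\|_{p-1}^2+\|w\|_p^2\big), \tag{13}
$$
for $m\ge0$ and $p\ge\max(m,1)$. By Gronwall's lemma the term $\int\|w\|_p^2$ may then be dropped. The cases $m=0,1$ are known, and we include the short proof.

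Let $N$ be the outward unit normal of $\mathcal T$, and $\tau$ the future unit normal of $\partial\Sigma$ within $\mathcal T$. Then $l$ is a positive multiple of $\tau+N$. Put $\Theta_{\mu\nu}=\partial_\mu w\,\partial_\nu w-\frac12g_{\mu\nu}\partial^\lambda w\,\partial_\lambda w$. For a future timelike field $V$, the energy $\int_\Sigma\Theta(n,V)$ is equivalent to $\int_\Sigma|\partial w|^2$. It changes by the flux $\int_{\mathcal T}\Theta(N,V)$ and by volume terms bounded by $C\mathcal A_1[w]$.

Write $|\partial w|_*^2=(\tau w)^2+(Nw)^2+\partial^Aw\,\partial_Aw$. We have
$$
\Theta(N,\tau)=\tau w\,Nw,\qquad 2\Theta(N,N)=(\tau w)^2+(Nw)^2-\partial^Aw\,\partial_Aw,
$$
and therefore
$$
\begin{aligned}
\Theta(N,\tau+\tfrac12N)&=\tfrac12(\tau w+Nw)^2-\tfrac14|\partial w|_*^2,\\
\Theta(N,\tau-\tfrac12N)&\le2\big[(\tau w)^2+\partial^Aw\,\partial_Aw\big]-\tfrac18|\partial w|_*^2 .
\end{aligned}
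$$
Both vectors $\tau\pm N/2$ extend to future timelike fields. With (12), the first line gives (13) for $p=1$, $m=1$, and the second gives it for $p=1$, $m=0$.

For $p>1$, apply these cases to $Y^Iw$ with $|I|\le p-1$. The commutator $[\Box,Y^I]$ has order at most $p$. The commutator $[l,Y^I]$ has order at most $p-1$ and is handled by (12). This bounds all derivatives that contain at most one normal derivative.

Since $\mathcal T$ is not characteristic, near the boundary the second normal derivative of $w$ can be expressed through $\Box w$ and derivatives with fewer normal factors. Induction on the number of normal factors bounds the remaining derivatives, at the cost of
$$
\|\Box w\|_{p-2}^2+\|w\|_{p-1}^2+\int_0^t\big(|\Box w|_{p-2}^2+|w|_{p-1}^2\big).
$$
By (12) this is at most $C\mathcal A_p[w]$.

### 3.2 Conditions of higher order

Let $m\ge2$. The commutator $[\Box,l^i]$ has order $i+1$, so $\mathcal A_{p-i}[l^iw]\le C\mathcal A_p[w]$. The Sommerfeld estimate for $l^iw$ therefore reads
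$$
\mathcal E_{p-i}[l^iw]\le C\Big(\mathcal A_p[w]+\int_0^t\langle l^{i+1}w\rangle^2_{p-i-1}\Big),\qquad i=0,\dots,m-1 .
$$
For $i<m-1$ the last term is at most $C\mathcal E_{p-i-1}[l^{i+1}w]$. Chaining these $m$ inequalities proves (13).

Next we solve
$$
\Box w=f,\qquad l^mw\mathrel{\hat=}G, \tag{14}
$$
for flat $f$ and $G$. Introduce unknowns $w_0,\dots,w_{m-1}$ satisfying
$$
\Box w_i=l^if+[\Box,l^i]w_0,\qquad lw_i\mathrel{\hat=}w_{i+1},\qquad w_m:=G. \tag{15}
$$
We solve (15) by iteration, starting from zero. In each step the commutators are evaluated on the previous $w_0$, and the Sommerfeld problems are solved in the order $i=m-1,\dots,0$. Let $\Delta_i^{(a)}$ be the difference of consecutive iterates. The same chain of estimates gives
$$
\sum_i\mathcal E_{p-i}[\Delta_i^{(a+1)}](t)\le C\int_0^t\|\Delta_0^{(a)}\|_p^2 .
$$
The left side is thus $O\big((CT)^a/a!\big)$ for every $p\ge m$, and the iterates converge smoothly on all of $[0,T]$ to a flat solution.

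It remains to identify $w_i$ with $l^iw_0$. Since $\Box w_0=f$, equation (15) shows that $\varepsilon_i=l^iw_0-w_i$ obeys $\Box\varepsilon_i=0$. Clearly $\varepsilon_0=0$. If $\varepsilon_i$ vanishes identically, then $\varepsilon_{i+1}=lw_i-w_{i+1}\mathrel{\hat=}0$, so $\varepsilon_{i+1}$ vanishes identically by the Dirichlet estimate. Hence $l^mw_0=lw_{m-1}\mathrel{\hat=}G$, and $w_0$ solves (14).

### 3.3 Triangular systems

Let $w$ be vector valued, and let $L$ be $g^{\mu\nu}\partial_\mu\partial_\nu$ plus any first order matrix operator. Let $B_j$ be as in (9), with arbitrary terms of order below $m_j$ added inside the parentheses. We show that, for $p\ge\max(1,m_1,\dots,m_J)$,
$$
\mathcal E_p[w]\le C\Big(\|w(0)\|_p^2+\int_0^t\|Lw\|_{p-1}^2+\sum_j\int_0^t\langle B_jw\rangle_{p-m_j}^2\Big). \tag{16}
$$
We also show that the problem $Lw=f$, $B_jw\mathrel{\hat=}P_jG_j$ has a smooth solution on $[0,T]\times\Sigma$ for all smooth compatible data.

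Take a cutoff $\chi$ supported in the collar and equal to one near $\mathcal T$. Put $\tilde P_j=\chi P_j$ and $\tilde P_0=1-\chi$, so that $\sum_{j\ge0}\tilde P_j=1$.

*Estimate.* The fields $y_j=\tilde P_jw$ satisfy $\|\Box y_j\|_{p-1}\le C(\|Lw\|_{p-1}+\|w\|_p)$, where $\Box$ acts on each component as a scalar. On the boundary $y_0=0$. For $j\ge1$, the form (9) gives
$$
\langle l^{m_j}y_j\rangle_{p-m_j}\le C\Big(\langle B_jw\rangle_{p-m_j}+\sum_{1\le i<j}|y_i|_p+|w|_{p-1}\Big).
$$
Apply (13) to $y_0,y_1,\dots,y_J$ in turn. At each step the integrals $\int|y_i|_p^2$ with $i<j$ have already been bounded, and $|w|_{p-1}\le C\|w\|_p$. Summing and using Gronwall's lemma gives (16).

*Existence.* By Borel's lemma we may subtract a smooth function with the Taylor series of the solution, and so assume that $f$ and $G_j$ are flat. We seek $w=\sum_{j\ge0}\tilde P_jy_j$, now with unconstrained vector valued $y_j$. Define $S_j$ by
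$$
B_jw\mathrel{\hat=}P_j\,l^{m_j}y_j+S_jy .
$$
Then $P_jS_j=S_j$, and the terms of order $m_j$ in $S_jy$ contain only the $y_i$ with $i<j$. Consider the problem
$$
Ly_j=f-\sum_i[L,\tilde P_i]y_i\quad(j\ge0),\qquad y_0\mathrel{\hat=}0,\qquad l^{m_j}y_j\mathrel{\hat=}G_j-S_jy\quad(j\ge1).
$$
Multiplying the wave equations by $\tilde P_j$ and summing gives $Lw=f$. Multiplying the boundary conditions by $P_j$ gives $B_jw\mathrel{\hat=}P_jG_j$. It thus suffices to solve for $y$.

We iterate, keeping $\Box y_j$ on the left. The other volume terms, and the part of $S_j$ of order below $m_j$, are evaluated on the previous iterate. Each step then consists of scalar problems (14), solved in order of increasing $j$. By (12) and (13), the differences of consecutive iterates obey $\mathcal E_p[\Delta^{(a+1)}]\le C\int_0^t\|\Delta^{(a)}\|_p^2$. The iteration therefore converges smoothly on $[0,T]$.

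## 4 Nonlinear evolution

We now solve the wave problem, recover the first order Maxwell equations and show that the constraints are preserved.

### 4.1 Existence, uniqueness and stability

Let $v$ be a smooth field with admissible metric and with the Taylor series determined by the initial data. Define $u=\Phi(v)$ by solving the wave problem with all coefficients, projectors and right-hand sides evaluated on $v$. This gives two decoupled linear problems, one for $g$ and one for $U$. The given Taylor series solves them formally, so their data are compatible. By section 3.3, $u$ exists, is smooth and has the same Taylor series as $v$.

**Estimate at high order.** Let $T\le1$ and $p\ge p_0$, where $p_0$ is large and depends only on $p_*$. Suppose that the metric of $v$ is admissible with a fixed margin, and that $\|v\|_{(p-1)}\le A$ on $[0,T]$. We claim that
$$
\mathcal E_{(p)}[u](t)\le C_A\Big(1+\|u(0)\|_{(p)}^2+\int_0^t\Big[\|u\|_{(p)}^2+\big(1+\|u\|_{(p-1)}^2\big)\big(1+\mathcal E_{(p)}[v]\big)\Big]\Big), \tag{17}
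$$
where $C_A$ also depends on $p$ and on finitely many derivatives of the boundary data.

Apply (16) to $Y^Iu$ for $|I|\le p-p_*$, at order $p_*+1$ for the metric and at order $p_*$ for the Maxwell field. These orders are fixed, so for large $p_0$ the constant in (16) is controlled by $A$.

The right side of (16) contains differentiated sources and commutators. Leaving aside the time integral in (11), each term is a bounded function times a product of derivatives of $v$ and at most one derivative of $u$. Their degrees are as follows.

| Equation | Derivatives applied, at most | Degree of any factor, at most |
|---|---|---|
| (4) | $p$ | $p$ |
| (6) | $p-1$ | $p$ |
| (11) | $p-\delta_j$ | $p-1$ |

The last row is the essential one. It holds for the source because $\mathcal R_{\delta_j-1}$ has degree $\delta_j-1$, and for $u$ because a commutator removes one derivative. It holds for the coefficients because they depend only on the metric, which has degree $-1$.

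The total number of derivatives in a product exceeds $p$ by at most a fixed amount, apart from factors of degree at most $p_*$. For large $p_0$, all factors but one therefore have degree at most $p-3$. By Sobolev embedding these are bounded pointwise by the norms $\|\cdot\|_{(p-1)}$. We estimate the remaining factor in $L^2$, using the trace inequality on the boundary. Each term is then bounded in $L^2(\Sigma)$ or $L^2(\partial\Sigma)$ by
$$
C_A\Big[\|u\|_{(p)}+\big(1+\|u\|_{(p-1)}\big)\big(1+\|v\|_{(p)}\big)\Big]. \tag{18}
$$

Now consider the time integral in (11). If a time derivative falls on it, the result has degree at most $p-1$ and is covered by (18). Otherwise the derivatives pass under the integral, and the integrand has degree at most $p$. By the Cauchy-Schwarz inequality its squared boundary norm is then at most $C_A(1+\mathcal E_{(p)}[v])$.

Finally, we recover the missing normal derivatives from (4) and (6), as in section 3.1. The error terms are products of the same kind, with factors of degree at most $p-1$. On the boundary they obey (18). In the interior they are bounded by $C_A(1+\|u\|_{(p-1)})$, to which we apply (12). This proves (17).

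**Uniform bounds.** Let $u^{(0)}$ be a Borel sum of the Taylor series. Choose its cutoffs so that the terms beyond order $p_0+1$ contribute at most one to the $C^{p_0+1}$ norm. Then $\mathcal E_{(p_0)}[u^{(0)}]$ is controlled by finitely many derivatives of the data. Put $A=\|u(0)\|_{(p_0-1)}+1$, fix half the initial margin of admissibility, and let
$$
M=\max\Big\{4C_A\big(1+\|u(0)\|_{(p_0)}^2\big),\ \sup_{t\le1}\mathcal E_{(p_0)}[u^{(0)}]\Big\}.
$$
Suppose that $\mathcal E_{(p_0)}[v]\le M$ on $[0,T]$. For $T$ small in terms of $M$ and the margin, integration in time shows that $v$ meets the hypotheses of (17). Gronwall's lemma then gives
$$
\mathcal E_{(p_0)}[\Phi(v)]\le\big(M/4+C_AT(1+M)\big)\,e^{C_AT(2+M)}\le M,
$$
after decreasing $T$ once more. We fix this $T$. All iterates $u^{(a+1)}=\Phi(u^{(a)})$ are defined on $[0,T]$ and satisfy this bound.

Higher norms are bounded on the same interval. If the iterates are uniformly bounded at degree $p-1$, then by (17) the functions $x_a=\mathcal E_{(p)}[u^{(a)}]$ satisfy
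$$
x_{a+1}\le C+C\int_0^t(x_{a+1}+x_a).
$$
Induction on $a$ gives $x_a\le C'e^{2Ct}$, with $C'=\max(C,\sup x_0)$.

**Differences.** Let $u=\Phi(v)$ and $u'=\Phi(v')$, possibly with different data. Apply (16) to $u-u'$, with the operators of $v$. The sources are differences of the right-hand sides, together with differences of the coefficients multiplied by derivatives of $u'$.

The table above applies to the derivatives of $v-v'$ in these sources. All other factors are now bounded pointwise, and the time integral is treated as before. For $p\ge p_*$ we obtain
$$
\mathcal E_{(p)}[u-u']\le C\Big(\|(u-u')(0)\|_{(p)}^2+\sum\int_0^t\langle d-d'\rangle_{p-\delta}^2+\int_0^t\mathcal E_{(p)}[v-v']\Big), \tag{19}
$$
where $C$ depends on finitely many derivatives of $u',v,v',d,d'$.

For consecutive iterates only the last term survives, and $C$ is uniform in $a$. The iterates therefore converge in every norm to a smooth admissible solution of the wave problem. For two solutions, take $v=u$ and $v'=u'$ in (19). Gronwall's lemma gives (8).

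### 4.2 Recovery of the first order Maxwell equations

For the solution just constructed, (6) says that $\partial_tW=(\beta^i+\alpha A^i)\partial_iW$. By (10), $W$ lies in the $-1$ eigenspace of $A^is_i$ on the boundary. With the Hermitian norm of section 2.2 and the induced volume forms,
$$
\frac d{dt}\int_\Sigma|W|^2\le C\int_\Sigma|W|^2+\int_{\partial\Sigma}(\beta^s-\alpha)|W|^2\le C\int_\Sigma|W|^2 .
$$
Since $W(0)=0$, it follows that $W$ vanishes identically. The wave problem is thus equivalent to (1), (2), (7), which proves parts 1 and 2 of the main result.

### 4.3 Constraint preservation

Assume the hypotheses of part 3, and regard the solution as a given smooth background. By (2), both $Z$ and $\partial_tZ$ vanish initially. Equations (3) and (7e) form a homogeneous linear problem covered by (16), with $J=1$. Hence $Z=0$, and then $\mathcal G=0$. The Maxwell equations hold, so $\nabla^\mu T_{\mu\nu}=0$.

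Let $\bar\Lambda$ be the trace reverse of $\Lambda$ in its lower indices. The contracted Bianchi identity applied to (1) now gives
$$
\Box C_\nu+R_\nu{}^\lambda C_\lambda+2\nabla^\mu\big(\bar\Lambda_{\mu\nu}{}^\lambda C_\lambda\big)=0. \tag{20}
$$
On the initial slice $C_\nu=0$, so (1) implies $\nabla_nC_\nu=2n^\mu(G_{\mu\nu}-8\pi T_{\mu\nu})$ there. This vanishes by the Hamiltonian and momentum constraints. Applying (16) to (20) and (7c) gives $C_\nu=0$.

Equations (3) and (20) also hold for the formal Taylor series, with no boundary conditions imposed. They show that $Z$ and $C_\nu$ vanish to all orders at $t=0$, so (7c) and (7e) are automatically compatible. The other three conditions can be made compatible by choosing $d_G,d_\Psi,d_\phi$ with Borel's lemma. This completes the proof.

## 5 Applications

We check that the conditions in current use belong to the family (7), illustrate what the higher orders achieve, and include black hole excision.

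### 5.1 Conditions in current use

The Maxwell conditions of [12] are $\phi_0\mathrel{\hat=}0$ and $\mathcal G-\partial_sZ\mathrel{\hat=}0$. By (2), the second is $\partial_lZ+2\kappa Z\mathrel{\hat=}0$. They are therefore the case $m_\phi=0$, $m_Z=1$.

The default gravitational conditions of the code used there are Eqs. (28), (29) and (31) of [6]. In second order variables, the first two are (7c) with $m_C=1$ and (7b) with $m_\Psi=0$. The third has the form
$$
P_1(\partial_t\omega-\rho)\mathrel{\hat=}0,\qquad \omega=\partial_lg+g/r, \tag{21}
$$
where $r$ is the coordinate radius and $\rho$ is of type $\mathcal R_0$. With a dot for $\partial_t$, define
$$
\zeta=(P_1\omega)(0)+\int_0^t\big(\dot P_1\omega+P_1\rho\big)\,dt' .
$$
Then (21) is equivalent to $P_1\omega\mathrel{\hat=}\zeta$. This implies $P_1(\omega-\zeta)\mathrel{\hat=}0$, which is (7a) with $m_G=1$.

Conversely, suppose that $P_1(\omega-\zeta)\mathrel{\hat=}0$, and let $\eta=(1-P_1)\zeta$. The identity $(1-P_1)\dot P_1=\dot P_1P_1$ gives $\dot\eta=-\dot P_1\eta$. Since $\eta(0)=0$, we find $\eta=0$ and $P_1\omega\mathrel{\hat=}\zeta$. The main result thus applies to the coupled nonlinear system with all of these conditions.

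The hierarchy of [10, Eqs. (40)–(44)] is the case $m_G=L+1$, $m_C=L$, $m_\Psi=L-1$, for an integer $L\ge1$. It contains the Buchman-Sarbach conditions [7]. The background connection used in [10] changes only $H_\mu$ and the lower order terms. With vanishing Maxwell data and homogeneous Maxwell conditions, we obtain nonlinear well-posedness of that hierarchy in vacuum.

### 5.2 Flat background electrodynamics

Consider a test field on a ball in Minkowski space. An outgoing multipole of order $\ell\ge1$ has vector potential $r^{-1}\psi\,X$, where $X$ is a toroidal vector harmonic and
$$
\psi=\sum_{j=0}^{\ell}\psi_j(t-r)\,r^{-j}.
$$
The other parity follows by duality. One finds $E_\perp+s\times B=-r^{-1}(\partial_t+\partial_r)\psi\,X$. At fixed $t-r$, the quantity $r^3\phi_0$ is therefore a polynomial of degree $\ell-1$ in $1/r$. The operator $r^2(\partial_t+\partial_r)$ acts on it as $-d/d(1/r)$. Hence the condition
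$$
Q_1\,(r^2l^\mu\partial_\mu)^{m_\phi}(r^3U)\mathrel{\hat=}0 \tag{22}
$$
holds exactly for all outgoing multipoles with $\ell\le m_\phi$. This is the electromagnetic version of the Bayliss-Turkel construction [19]. After division by $r^{2m_\phi+3}$ it has the form (7d), so it remains well-posed when coupled to nonlinear gravity.

The choice $m_\phi=0$ absorbs no radiating multipole exactly. Accordingly, the dipole test in [12] stops converging to the Cauchy solution once the pulse reaches the boundary. Taking $m_\phi=1$ removes the reflection of an outgoing dipole at the continuum level.

### 5.3 Black hole excision

Suppose that $\partial\Sigma$ has further components on which $\beta^s<-\alpha$, so that every characteristic leaves the domain. We impose no conditions there, add this open inequality to the definition of admissibility, and take boundary norms over the outer boundary only.

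These components are spacelike, so the fluxes in sections 3.1 and 4.2 have the favorable sign on them. All coordinate derivatives may be included among the fields $Y$ near them. The linear problems are solved by extending coefficients and data smoothly into the excised regions and restricting the solution. The proof is otherwise unchanged, and the main result holds with excision.

## 6 Conclusions

We have shown that the Einstein-Maxwell system in generalized harmonic gauge has a well-posed nonlinear IBVP with constraint absorbing, radiation controlling conditions of any order. This replaces the frozen coefficient results of [10, 12] by existence, uniqueness and stability for the full equations, and it includes data that violate the harmonic and Maxwell constraints.

The result is local in time, and uniqueness is understood in a fixed gauge. It concerns the second order form of the gravitational equations. Its solutions also solve the first order reductions of [5, 6], but data that violate the reduction constraints are not covered. We have not analyzed a discretization or performed simulations. A natural next step is to implement (22) with $m_\phi=1$ and to seek a discrete counterpart of the estimates in section 3.2.

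## References

[1] H. Friedrich and G. Nagy, *The initial boundary value problem for Einstein's vacuum field equation*, Commun. Math. Phys. **201**, 619 (1999).

[2] H.-O. Kreiss and J. Winicour, *Problems which are well-posed in a generalized sense with applications to the Einstein equations*, arXiv:gr-qc/0602051.

[3] H.-O. Kreiss, O. Reula, O. Sarbach and J. Winicour, *Well-posed initial-boundary value problem for the harmonic Einstein equations using energy estimates*, arXiv:0707.4188.

[4] H.-O. Kreiss, O. Reula, O. Sarbach and J. Winicour, *Boundary conditions for coupled quasilinear wave equations with application to isolated systems*, Commun. Math. Phys. **289**, 1099 (2009), arXiv:0807.3207.

[5] L. Lindblom, M. A. Scheel, L. E. Kidder, R. Owen and O. Rinne, *A new generalized harmonic evolution system*, arXiv:gr-qc/0512093.

[6] D. Hilditch, A. Weyhausen and B. Brügmann, *A pseudospectral method for gravitational wave collapse*, arXiv:1504.04732.

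[7] L. T. Buchman and O. Sarbach, *Towards absorbing outer boundaries in general relativity*, Class. Quantum Grav. **23**, 6709 (2006).

[8] L. T. Buchman et al., *Numerical relativity multimodal waveforms using absorbing boundary conditions*, arXiv:2402.12544.

[9] O. Rinne, *Stable radiation-controlling boundary conditions for the generalized harmonic Einstein equations*, arXiv:gr-qc/0606053.

[10] M. Ruiz, O. Rinne and O. Sarbach, *Outer boundary conditions for Einstein's field equations in harmonic coordinates*, arXiv:0707.2797.

[11] D. Hilditch and M. Ruiz, *The initial boundary value problem for free-evolution formulations of General Relativity*, arXiv:1609.06925.

[12] J. Expósito Patiño, H. R. Rüter and D. Hilditch, *Pseudospectral implementation of the Einstein-Maxwell system*, arXiv:2504.11069.

[13] Z. An and M. T. Anderson, *On the initial boundary value problem for the vacuum Einstein equations and geometric uniqueness*, arXiv:2005.01623.

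[14] G. Fournodavlos and J. Smulevici, *The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary*, arXiv:2006.01498.

[15] A. Seifert, F. Abalos and L. Lehner, *Local boundaries in GR and the gauge question for well-posedness*, arXiv:2612.28212.

[16] T. Ha-Duong and P. Joly, *On the stability analysis of boundary conditions for the wave equation by energy methods. I*, Math. Comp. **62**, 539 (1994).

[17] D. Baffet and D. Givoli, *On the stability of the high-order Higdon absorbing boundary conditions*, Appl. Numer. Math. **61**, 768 (2011).

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer (1985).

[19] A. Bayliss and E. Turkel, *Radiation boundary conditions for wave-like equations*, Commun. Pure Appl. Math. **33**, 707 (1980).
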